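\documentclass[12pt]{article}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A short proof of the Lagrange interpolation formula\\ at the checkerboard nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, Ghimire and Wang on bivariate Lagrange basis polynomials at the checkerboard nodes. In a suitable orthonormal product basis, a polynomial vanishes on a checkerboard exactly when its rectangular array of coefficients is even or odd, according to the color, under a half turn. Both the explicit formula and its uniqueness in a quotient space follow from this criterion. The proof needs no Christoffel--Darboux formula, determinant or count of nodes, and it gives the normalizing constant in closed form.
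\end{abstract}

\section{Introduction}

Let $n$ and $\sigma$ be nonnegative integers, put $m=n+\sigma$, and fix real numbers $x_0>\cdots>x_n$ and $y_0>\cdots>y_m$. The grid $S=\{x_0,\dots,x_n\}\times\{y_0,\dots,y_m\}$ is the disjoint union of the two checkerboard sets
\begin{equation}\label{S}
  S_\tau=\{(x_r,y_u)\in S:~r+u\equiv\tau\pmod 2\},\qquad \tau=0,1.
\end{equation}
Cao, Ghimire and Wang \cite[Theorems 3.1 and 4.1]{CGW} found explicit Lagrange basis polynomials for $S_\tau$ of total degree at most $n+\lfloor\sigma/2\rfloor$, together with the subspace modulo which they are unique. Our aim is a simpler proof of both statements, for all $n$, $\sigma$ and $\tau$.

The sets $S_\tau$ include the nodes of Morrow and Patterson \cite{MP}, those of Xu \cite{Xu}, and the Padua points \cite{Bos}. For arbitrary coordinates, Harris \cite{Harris} treated $\sigma=0$. Harris and Simanek \cite{HS} treated $\sigma=1$ and conjectured formulas for $2\le\sigma\le5$. Floater \cite{Floater} proved unisolvence for interlacing pairs of rectangular grids by means of Newton polynomials and determinants of divided difference matrices. The proof in \cite{CGW} starts from univariate polynomials constructed in \cite{Harris,HS}. It verifies the formula by two Christoffel--Darboux computations, one for each variable, and obtains uniqueness from a rank criterion and a dimension count in three cases.

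We start instead from the ordinary tensor product Lagrange polynomial of the whole grid $S$. In a suitable expansion of this polynomial, the terms with indices $(j,k)$ and $(n-j,m-k)$ agree on $S_\tau$. Replacing the term of higher degree in each pair by its partner gives the formula. The same symmetry, stated as Lemma \ref{lem-vanish}, gives uniqueness.

Several ingredients are known. The weights \eqref{w} and Lemma \ref{lem-alt} belong to the theory of persymmetric Jacobi matrices; see de Boor and Golub \cite{dBG}, Borodin \cite{Borodin}, and the account in \cite[Section 3]{GTVZ}. The existence assertion of Lemma \ref{lem-scale} is from \cite{Harris,HS}. We include proofs of both. The agreement of paired terms is already used inside the computations of \cite{CGW}. For Chebyshev coordinates it is the familiar aliasing of cosines, and Lagrange polynomials for such nodes have been derived from discrete orthogonality in \cite{LSX,DE}. Our contribution is to apply the pairing directly to the tensor product polynomial, for arbitrary coordinates, and so to dispense with those computations.

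Throughout, $\tau\in\{0,1\}$ is fixed and
\[
  \delta=\lfloor\sigma/2\rfloor,\qquad d=n+\delta=\lfloor(n+m)/2\rfloor\le m.
\]
We write $\PP_d$ for the real polynomials in $x,y$ of total degree at most $d$. A \emph{Lagrange basis} for $S_\tau$ assigns to each node of $S_\tau$ a polynomial that is $1$ at this node and $0$ at the other nodes of $S_\tau$.

Section 2 contains the vanishing criterion and the univariate facts that we need. We deduce the explicit formula in Section 3 and its uniqueness in Section 4.

\section{Preliminary results}

Let $\ell_r(x)=\prod_{i\ne r}(x-x_i)/(x_r-x_i)$, and set
\begin{equation}\label{w}
  w_r=\prod_{i\ne r}|x_r-x_i|^{-1},\qquad \ip fg=\sum_{r=0}^nw_rf(x_r)g(x_r).
\end{equation}
This is an inner product on the polynomials of degree at most $n$. Let $\phi_0,\dots,\phi_n$ be the orthonormal basis in which $\phi_j$ has degree $j$ and positive leading coefficient. Since $\ip{\ell_s}{\phi_j}=w_s\phi_j(x_s)$, we have
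\begin{equation}\label{ell}
  \ell_s(x)=w_s\sum_{j=0}^n\phi_j(x_s)\phi_j(x).
\end{equation}
The nodes decrease, so the leading coefficient of $\ell_r$ is $(-1)^rw_r$. Hence the identity $f=\sum_rf(x_r)\ell_r$ gives
\begin{equation}\label{lead}
  \sum_{r=0}^n(-1)^rw_rf(x_r)=\text{the coefficient of $x^n$ in $f$},\qquad \deg f\le n.
\end{equation}

\begin{lem}\label{lem-alt}
  For $0\le j,r\le n$ we have $\phi_{n-j}(x_r)=(-1)^r\phi_j(x_r)$.
\end{lem}
\begin{proof}
  Let $\chi_j$ be the polynomial of degree at most $n$ with $\chi_j(x_r)=(-1)^r\phi_{n-j}(x_r)$. The $\chi_j$ form another orthonormal basis, so the matrix $(\ip{\phi_i}{\chi_j})_{i,j=0}^n$ is orthogonal. By \eqref{lead} with $f=\phi_i\phi_{n-j}$, its entries are zero for $i<j$ and positive for $i=j$. A triangular orthogonal matrix with positive diagonal is the identity. Thus $\chi_j=\phi_j$.
\end{proof}

Let $\tilde\ell_u(y)$, $\tilde w_u$ and $\psi_k(y)$ be the analogues of $\ell_r(x)$, $w_r$ and $\phi_j(x)$ for the nodes $y_0,\dots,y_m$. The products $\phi_j(x)\psi_k(y)$ form a basis of the polynomials of degree at most $n$ in $x$ and at most $m$ in $y$. Sums over $j,k$ will run over $0\le j\le n$ and $0\le k\le m$.

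\begin{lem}\label{lem-vanish}
  The polynomial $f=\sum_{j,k}f_{j,k}\,\phi_j(x)\psi_k(y)$ vanishes on $S_\tau$ if and only if
  \[
    f_{n-j,m-k}=-(-1)^\tau f_{j,k}\qquad\text{for all }j,k.
  \]
\end{lem}
\begin{proof}
  Put $f^*=(-1)^\tau\sum_{j,k}f_{n-j,m-k}\,\phi_j(x)\psi_k(y)$. Lemma \ref{lem-alt}, applied in each variable, gives $f^*(x_r,y_u)=(-1)^{\tau+r+u}f(x_r,y_u)$. So $f+f^*$ equals $2f$ on $S_\tau$ and $0$ on the rest of $S$. Therefore $f$ vanishes on $S_\tau$ if and only if $f+f^*$ vanishes on all of $S$. As $f+f^*$ has degree at most $n$ in $x$ and at most $m$ in $y$, this means that $f+f^*=0$.
\end{proof}

These two lemmas are all that the interpolation problem requires. The next one serves only to express the answer in the notation of \cite{CGW}. Call $p_0,\dots,p_n$ \emph{admissible} for $x_0,\dots,x_n$ if $p_0=1$ and, with $p_{-1}=0$,
\begin{align}
  &p_{j+1}+p_{j-1}=(a_jx+b_j)p_j,\quad a_j>0, &&0\le j\le n-1,\label{rec}\\
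  &a_j=a_{n-j},\quad b_j=b_{n-j}, &&1\le j\le n-1,\label{refl}\\
  &p_{n-j}(x_r)=(-1)^rp_j(x_r), &&0\le j,r\le n.\label{alt}
\end{align}
We put $a_n=a_0$, taking $a_0=1$ if $n=0$.

\begin{lem}\label{lem-scale}
  Admissible sequences exist. For each of them there is a constant $C>0$ such that $\sqrt{a_j}\,p_j=C\phi_j$ for $0\le j\le n$.
\end{lem}
\begin{proof}
  Put $\alpha_j=\ip{x\phi_j}{\phi_j}$ and $\beta_j=\ip{x\phi_{j-1}}{\phi_j}>0$. Expanding $x\phi_j$ in the orthonormal basis gives the usual recurrence
  \[
    (x-\alpha_j)\phi_j=\beta_{j+1}\phi_{j+1}+\beta_j\phi_{j-1},\qquad 0\le j\le n-1,
  \]
  where the last term is absent for $j=0$. By Lemma \ref{lem-alt}, $\alpha_j=\alpha_{n-j}$ and $\beta_j=\beta_{n+1-j}$. We can therefore choose positive $\lambda_0,\dots,\lambda_n$ with $\lambda_{j-1}\lambda_j=\beta_j$ and $\lambda_j=\lambda_{n-j}$: start from $\lambda_{n/2}=1$ if $n$ is even, or from $\lambda_{(n\pm1)/2}=\sqrt{\beta_{(n+1)/2}}$ if $n$ is odd, and solve outward. Then $p_j=\lambda_j\phi_j/(\lambda_0\phi_0)$ is admissible, with $a_jx+b_j=(x-\alpha_j)/\lambda_j^2$.

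  Now take any admissible sequence. By \eqref{rec}, $p_j$ has degree $j$ and positive leading coefficient. For $i<j$, \eqref{alt} and \eqref{lead} with $f=p_ip_{n-j}$ give $\ip{p_i}{p_j}=0$. Hence $p_j=\|p_j\|\phi_j$. Taking inner products in \eqref{rec} yields
  \[
    a_j\|p_j\|^2=a_ja_{j-1}\ip{xp_{j-1}}{p_j}=a_{j-1}\|p_{j-1}\|^2,\qquad 1\le j\le n-1,
  \]
  while $a_n\|p_n\|^2=a_0\|p_0\|^2$ by \eqref{alt}. So $C=\sqrt{a_j}\,\|p_j\|$ does not depend on $j$.
\end{proof}

From now on, $\{p_j\}$ is any admissible sequence for $x_0,\dots,x_n$ and $\{q_k\}$ is any admissible sequence for $y_0,\dots,y_m$. For the latter we write $c_k$ and $\tilde C$ in place of $a_j$ and $C$. In particular, $c_m=c_0$.

\section{Existence of the Lagrange basis}

Fix $(x_s,y_v)\in S_\tau$. By \eqref{ell}, the tensor product Lagrange polynomial of this node is
\[
  \ell_s(x)\tilde\ell_v(y)=\sum_{j,k}t_{j,k}\,\phi_j(x)\psi_k(y),\qquad t_{j,k}=w_s\tilde w_v\,\phi_j(x_s)\psi_k(y_v).
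\]
Put $\varepsilon_{j,k}=\sgn(n+m-2j-2k)$, with $\sgn0=0$, and define
\begin{equation}\label{L}
  L(x,y;x_s,y_v)=\sum_{j,k}(1+\varepsilon_{j,k})\,t_{j,k}\,\phi_j(x)\psi_k(y).
\end{equation}
Then $L\in\PP_d$, because $\varepsilon_{j,k}=-1$ for $j+k>d$. The difference $L-\ell_s\tilde\ell_v$ has coefficients $\varepsilon_{j,k}t_{j,k}$, and
\[
  \varepsilon_{n-j,m-k}=-\varepsilon_{j,k},\qquad t_{n-j,m-k}=(-1)^{s+v}t_{j,k}=(-1)^\tau t_{j,k}
\]
by Lemma \ref{lem-alt}. By Lemma \ref{lem-vanish}, this difference vanishes on $S_\tau$. Thus $L$ is $1$ at $(x_s,y_v)$ and $0$ at every other node of $S_\tau$.

It remains to recognize \eqref{L} as the formula of \cite{CGW}, which is built from
\begin{equation}\label{G}
\begin{split}
  G(x,y;x_s,y_v)=\sum_{j=0}^na_jp_j(x)p_j(x_s)\Bigg[&\sum_{k=0}^{n-j+\delta}c_kq_k(y)q_k(y_v)\\
  &+\sum_{k=0}^{n-j+\sigma-\delta-1}c_kq_k(y)q_k(y_v)\Bigg].
\end{split}
\end{equation}
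(In \cite{CGW} the term $j=n$ is written separately, with coefficient $a_0$. The coefficient $c_m$ occurs only for $\sigma=0$; it is left undefined there, and we read it as $c_0$.) The first inner sum runs over $2(j+k)\le n+m$ and the second over $2(j+k)<n+m$. So the index $(j,k)$ occurs exactly $1+\varepsilon_{j,k}$ times, and Lemma \ref{lem-scale} gives $G=(C\tilde C)^2L/(w_s\tilde w_v)$. We have proved the following statement, which contains \cite[Theorem 3.1]{CGW}.

\begin{thm}\label{thm-existence}
  Let $n,\sigma\ge0$, let $x_0>\cdots>x_n$ and $y_0>\cdots>y_{n+\sigma}$, and let $\tau\in\{0,1\}$. The polynomials \eqref{L}, for $(x_s,y_v)\in S_\tau$, lie in $\PP_{n+\lfloor\sigma/2\rfloor}$ and form a Lagrange basis for $S_\tau$. For every choice of admissible sequences,
  \[
    L(x,y;x_s,y_v)=\frac{G(x,y;x_s,y_v)}{G(x_s,y_v;x_s,y_v)},\qquad
    G(x_s,y_v;x_s,y_v)=\frac{(C\tilde C)^2}{w_s\tilde w_v}>0.
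  \]
\end{thm}

\section{Uniqueness of the Lagrange basis}

Let $\omega(x)=(x-x_0)\cdots(x-x_n)$ and $V=\omega\,\PP_{\delta-1}$, where $\PP_{-1}=\{0\}$. The subspace $Q\subset\PP_d$ of \cite{CGW} is $Q=V$ for odd $\sigma$, and
\begin{equation}\label{Q}
  Q=V+\spa\Big\{p_{n-j}(x)q_{j+\delta}(y)-(-1)^\tau p_j(x)q_{d-j}(y):~0\le j\le\frac{n-1+\tau}2\Big\}
\end{equation}
for even $\sigma$. Formula \eqref{Q} covers both parities of $n$. We show that $Q$ consists of exactly those polynomials in $\PP_d$ that vanish on $S_\tau$.

For even $\sigma$ we have $d-j=m-(j+\delta)$, so $c_{d-j}=c_{j+\delta}$; also $a_j=a_{n-j}$. By Lemma \ref{lem-scale}, the $j$th generator in \eqref{Q} is then a positive multiple of
\[
  \rho_j=\phi_{n-j}(x)\psi_{j+\delta}(y)-(-1)^\tau\phi_j(x)\psi_{d-j}(y).
\]
Since $\rho_{n-j}=-(-1)^\tau\rho_j$, and in particular $\rho_{n/2}=0$ if $n$ is even and $\tau=0$, we have $Q=V+\spa\{\rho_0,\dots,\rho_n\}$. Each $\rho_j$ vanishes on $S_\tau$ by Lemma \ref{lem-alt}, and $\omega$ vanishes on $S$. Hence, for either parity of $\sigma$, all members of $Q$ vanish on $S_\tau$.

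Conversely, let $f\in\PP_d$ vanish on $S_\tau$. Division by $\omega(x)$ gives $f=g+h$, where $g\in V$ and $h\in\PP_d$ has degree at most $n$ in $x$. As $d\le m$, we can write
\[
  h=\sum_{j,k}h_{j,k}\,\phi_j(x)\psi_k(y),\qquad h_{j,k}=0\text{ for }j+k>d.
\]
Since $h$ vanishes on $S_\tau$, Lemma \ref{lem-vanish} gives $h_{n-j,m-k}=-(-1)^\tau h_{j,k}$. So $h_{j,k}\ne0$ requires both $j+k\le d$ and $n+m-j-k\le d$. If $\sigma$ is odd, then $n+m=2d+1$, so this is impossible and $h=0$. If $\sigma$ is even, then $n+m=2d$, so only the terms with $j+k=d$ remain, and the symmetry of the coefficients gives
\[
  2h=\sum_{j=0}^nh_{n-j,j+\delta}\,\rho_j.
\]
In both cases $f\in Q$.

Thus evaluation on $S_\tau$, viewed as a linear map $\PP_d\to\R^{S_\tau}$, has kernel $Q$. It is onto by Theorem \ref{thm-existence}. This proves the second result, \cite[Theorem 4.1]{CGW}.

\begin{thm}\label{thm-uniqueness}
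  Under the hypotheses of Theorem \ref{thm-existence}, a polynomial in $\PP_d$ vanishes on $S_\tau$ if and only if it lies in $Q$, and $\dim Q=(d+1)(d+2)/2-|S_\tau|$. Consequently, \eqref{L} is the only Lagrange basis for $S_\tau$ in the quotient space $\PP_d/Q$.
\end{thm}

\end{document}
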